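# Linear and smooth isoperimetric profiles in every dimension and topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimaldi and Pansu constructed complete metrics with achieved isoperimetric profile $I(v)=v$ on orientable surfaces with sufficiently many ends. We show that such metrics exist on every noncompact manifold of dimension at least 2, and that a conformal class contains one if and only if it is conformally hyperbolic. We also show that every conformal class on every manifold, closed or not, contains a complete metric whose profile is smooth and achieved. This answers their Question 2 and the smooth case of their Question 1.

## 1. Introduction

Manifolds are smooth, connected, without boundary, of dimension $n\ge2$, and not necessarily orientable. We write $|E|$ for volume and $P(E)$ for perimeter. A *domain* is a relatively compact open set with smooth boundary, not necessarily connected. The *isoperimetric profile* $I(v)$ is the infimum of $P(D)$ over domains of volume $v$. It is *achieved* if the infimum is attained for every $v\in(0,|M|)$.

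### Previous results

The main theorem of Grimaldi and Pansu [GP, Theorem 2] gives a complete metric of infinite area with $I(v)=v$ on an orientable surface that has at least four ends, or three ends one of which has infinite genus, or two ends of infinite genus. Their extremal sets have finite area but are not relatively compact. They also obtain smooth achieved profiles on orientable surfaces with at least two ends or an end of infinite genus [GP, Theorem 3]. They ask:

1. Does every manifold admit a smooth (resp. real analytic) metric with smooth (resp. real analytic) profile?
2. Can one construct metrics with smooth profile in every conformal class?

Grimaldi, Nardulli and Pansu [GNP] repeat the first question for closed manifolds. They prove that a closed real analytic Riemannian manifold with smooth profile is a topological sphere, provided its isoperimetric regions are smooth and its scalar curvature has a unique, nondegenerate maximum point.

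Zorich and Kesel'man [ZK], and Kesel'man [K] in general, showed that on a conformally hyperbolic manifold a conformal change brings the isoperimetric inequality to the linear form $|D|\le P(D)$. The paper [GP] arose from an attempt to smooth their singular metric. Recently, Marshall-Stevens and Niu [MSN] realized any given connected separating hypersurface of a closed manifold as an isoperimetric boundary, which concerns a single volume.

### New results

A conformal class on a noncompact manifold is *hyperbolic* if some compact set $K$ has positive conformal capacity
$$\operatorname{cap}K=\inf\Big\{\int|\nabla\varphi|^n:\ \varphi\in C_c^\infty(M),\ \varphi=1\text{ on }K\Big\}.$$

**Theorem A.** *Every noncompact manifold carries a complete smooth metric of infinite volume with achieved profile $I(v)=v$ for all $v>0$. More precisely, a conformal class contains such a metric if and only if it is hyperbolic. The extremal domains can be taken to be finite unions of smoothly embedded balls with disjoint compact closures.*

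This removes the hypotheses on dimension, orientability and ends from [GP, Theorem 2], makes the extremal sets relatively compact, and determines exactly which conformal classes occur.

**Theorem B.** *For each $n\ge2$ there is a concave nondecreasing function $J$ on $[0,\infty)$, smooth and positive on $(0,\infty)$ and constant for large $v$, with the following property. Let $\mathfrak c$ be any conformal class on any $n$-manifold $M$.*

*(a) If $M$ is noncompact, $\mathfrak c$ contains a complete smooth metric of infinite volume and bounded geometry with achieved profile $I=J$.*

*(b) If $M$ is closed, then for every sufficiently large $V$, $\mathfrak c$ contains a smooth metric of volume $V$ with achieved profile $I(v)=J(\min\{v,V-v\})$. This function is smooth on $(0,V)$.*

*Near $0$ one has $J(v)=v^{(n-1)/n}\Phi(v^{2/n})$ with $\Phi$ analytic.*

Here *bounded geometry* means positive injectivity radius and bounds on the curvature and each of its covariant derivatives. For $n=2$ the function $J^2$ is smooth at $0$, as in [GP, Theorem 3]. Since $J$ depends only on $n$, one smooth profile is shared by all conformal classes on all noncompact $n$-manifolds. We do not address the real analytic case of Question 1.

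Section 2 proves Theorem A, and Sections 3–5 prove Theorem B. Throughout, $\gamma$ is the round metric of $S^{n-1}$, $\omega$ is its volume, and mean curvature is the trace of the second fundamental form.

## 2. Proof of Theorem A

### 2.1. Necessity, and existence of hyperbolic classes

If $I(v)=v$, the coarea formula gives $\int|\psi|\le\int|\nabla\psi|$ for compactly supported Lipschitz $\psi$. Taking $\psi=|\varphi|^n$ gives $\|\varphi\|_n\le n\|\nabla\varphi\|_n$. Hence closed balls have positive capacity.

Every noncompact manifold contains a properly embedded copy of $[0,1)\times\overline B^{\,n-1}$, namely a tubular neighbourhood of a ray. Extend the Euclidean metric of this set to $M$. Hölder's inequality on the segments $[0,1)\times\{y\}$ shows that $\{0\}\times\overline B^{\,n-1}$ has positive capacity. So $M$ has a hyperbolic class.

It remains to construct the metric in a given hyperbolic class.

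### 2.2. Conformal calibrations

Put $q=n/(n-1)\in(1,2]$. The following is a conformal form of the calibration argument of [GP, §3], which goes back to Yau.

**Lemma 1.** *Let $Y$ be a smooth vector field on $(M,g)$ with $\operatorname{div}Y>0$ and $\operatorname{div}Y\ge|Y|^q$. Put $g'=(\operatorname{div}Y)^{2/n}g$ and $X=Y/\operatorname{div}Y$. Then*
$$\operatorname{div}_{g'}X=1,\qquad |X|_{g'}^q=|Y|^q/\operatorname{div}Y\le1.$$
*For every domain $D$, the volume $|D|_{g'}$ equals the $g$-flux of $Y$ through $\partial D$, and $|D|_{g'}\le P_{g'}(D)$. Equality holds if, along $\partial D$, the field $Y$ points along the outward normal and $\operatorname{div}Y=|Y|^q$.*

*Proof.* Use $d\mathrm{vol}_{g'}=(\operatorname{div}Y)\,d\mathrm{vol}_g$ and the divergence theorem. ∎

We first need a version of the Zorich–Kesel'man inequality with a complete metric and a smooth calibrating field.

**Proposition 2.** *A hyperbolic class contains a complete smooth metric of infinite volume carrying a smooth vector field $X$ with $\operatorname{div}X=1$ and $|X|^q\le1/8$.*

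*Proof.* Fix any metric $g$ in the class.

*Step 1: for every domain $U$,*
$$\|\varphi\|_{L^n(U)}\le C_U\|\nabla\varphi\|_n\qquad(\varphi\in C_c^\infty(M)).\tag{1}$$
Otherwise, by the Poincaré inequality, there are $\varphi_i\in C_c^\infty$ with $\|\nabla\varphi_i\|_n\to0$ and $\varphi_i\to1$ in $L^n_{\rm loc}$. Given a compact $K$, take $\chi\in C_c^\infty$ equal to $1$ on $K$. The functions $\chi+(1-\chi)\varphi_i$ then show that $\operatorname{cap}K=0$, contradicting hyperbolicity.

*Step 2: for every compact $K$ there is $\psi\in C^1_c(M)$, equal to $1$ near $K$, with*
$$\|\varphi\nabla\psi\|_n\le14n\|\nabla\varphi\|_n\qquad(\varphi\in C_c^\infty(M)).\tag{2}$$
We may assume that $K$ is the closure of a domain. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Let $\mathcal B=\{\varphi\in C_c^\infty:\|\nabla\varphi\|_n\le1\}$. By (1) and Rellich's theorem, there are $\varphi_1,\dots,\varphi_N\in\mathcal B$ such that each $\varphi\in\mathcal B$ satisfies $\|(\varphi-\varphi_i)\nabla\chi\|_n\le1$ for some $i$.

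Let $\Omega$ be a domain containing the supports of $\chi,\varphi_1,\dots,\varphi_N$. Given $\varphi\in\mathcal B$ and such an $i$, write $\varphi=\alpha+\beta$ with
$$\alpha=\varphi_i+\chi(\varphi-\varphi_i),\qquad \beta=(1-\chi)(\varphi-\varphi_i).$$
Then $\alpha\in C_c^\infty(\Omega)$, $\beta$ vanishes near $K$, $\|\nabla\alpha\|_n\le4$ and $\|\nabla\beta\|_n\le3$.

Let $u$ be equal to $1$ on $K$, equal to $0$ off $\Omega$, and $n$-harmonic in $\Omega\setminus K$. It is continuous, takes values in $[0,1]$, and is $C^1$ in $\Omega\setminus K$. Test its equation with $|\alpha|^n(1-u)$ and with $|\beta|^nu$, both of which lie in $W_0^{1,n}(\Omega\setminus K)$. Hölder's inequality gives
$$\|\alpha\nabla u\|_n\le n\|\nabla\alpha\|_n,\qquad\|\beta\nabla u\|_n\le n\|\nabla\beta\|_n.$$
Thus $\|\varphi\nabla u\|_n\le7n$. Take $\psi=\theta\circ u$, where $\theta$ is smooth, $|\theta'|\le2$, $\theta=0$ near $0$ and $\theta=1$ near $1$.

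*Step 3: a Hardy weight defining a complete metric.* By (1) and a partition of unity, there is a positive continuous $w_0$ with $\int w_0|\varphi|^n\le\int|\nabla\varphi|^n$. By Step 2, choose functions $\psi_j$ satisfying (2), such that $\psi_{j+1}=1$ near $\operatorname{supp}\psi_j$ and the supports exhaust $M$. Put
$$w=w_0+\sum_{j\ge1}j^{-n}|\nabla\psi_j|^n.$$
This function is positive and continuous. Since $\sum j^{-n}<\infty$,
$$\int w|\varphi|^n\le C\int|\nabla\varphi|^n\qquad(\varphi\in C_c^\infty(M)).\tag{3}$$
For every large $j$, a divergent path passes from $\{\psi_j=1\}$ to $\{\psi_j=0\}$. The gradients $\nabla\psi_j$ have disjoint supports and $\sum 1/j=\infty$. Hence $w^{2/n}g$ is complete.

*Step 4: the vector field.* We use the Allegretto–Piepenbrink argument. Exhaust $M$ by connected domains $\Omega_i$. Let $u_i\ge0$ minimize $\int|\nabla u|^n/\int w|u|^n$ in $W_0^{1,n}(\Omega_i)$. By (3), the minima decrease to some $\lambda>0$.

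Normalize the $u_i$ to be $1$ at a fixed point. By the Harnack inequality [Tr] and interior $C^{1,\alpha}$ estimates [Tol], a subsequence converges in $C^1_{\rm loc}$ to a positive weak solution of
$$-\operatorname{div}(|\nabla u|^{n-2}\nabla u)=\lambda wu^{n-1}.$$
The continuous field $Y_0=-u^{1-n}|\nabla u|^{n-2}\nabla u$ has the continuous distributional divergence
$$\operatorname{div}Y_0=\lambda w+(n-1)|Y_0|^q.$$
Split $Y_0$ by a partition of unity and mollify the associated vector densities in charts. This approximates both $Y_0$ and $\operatorname{div}Y_0$ within any prescribed positive continuous error. We obtain a smooth $Y$ with $\operatorname{div}Y\ge\lambda w/2+|Y|^q$.

Apply Lemma 1 to $\varepsilon Y$. The resulting metric is complete by Step 3, and $|X|^q\le\varepsilon^{q-1}\le1/8$ for small $\varepsilon$. In this metric $\int\psi\le\int|\nabla\psi|$ for compactly supported Lipschitz $\psi$. Completeness provides cutoffs equal to $1$ on a fixed ball with arbitrarily small gradient, so the volume is infinite. ∎

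### 2.3. Inserting calibrated spheres

Let $g$ and $X$ be as in Proposition 2, and put $\kappa=2^{-n-3}$. The next lemma concentrates a fixed fraction of the volume of a small ball inside a family of calibrated spheres.

**Lemma 3.** *Let $p\in M$ and $B=B(p,R)$, with $R$ sufficiently small depending on $p$. For every $a\in(0,\kappa|B|)$ there is a smooth field $Y$ such that:*

- *$Y-X$ has compact support in $B$, and $\operatorname{div}Y\ge\max\{\frac12,|Y|^q\}$;*
- *for each $v\in[a,\kappa|B|]$ there is a geodesic sphere in $B$ centred at $p$, through which $Y$ has flux $v$, and along which $Y$ points along the outward normal and $\operatorname{div}Y=|Y|^q$.*

*Proof.* In polar coordinates write $d\mathrm{vol}=r^{n-1}\Theta(r,\theta)\,dr\,d\theta$. For small $R<1$ we have $\frac12\le\Theta\le2$ and $\operatorname{div}(r\partial_r)\ge1$ on $B$. Choose a smooth $\mu(r)\in[1,4]$ equal to $4$ for $r\ge R^5$ and to $1$ for $r\le R^5/2$. Put
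$$W=(\kappa R^n)^{-\frac1{n-1}}+\frac1{n-1}\int_r^R\mu(\tau)\,\Theta(\tau,\theta)^{-\frac1{n-1}}\frac{d\tau}\tau,\qquad Z=\frac{(rW)^{1-n}}\Theta\,\partial_r.$$
A direct computation gives $\operatorname{div}Z=\mu|Z|^q$.

For $r\le2R^5$ we have $W\le Cr^{-2/5}$, so $|Z|^q\ge cr^{-6/5}$, with constants depending only on $n$. Thus for small $R$,
$$|Z|^q\ge4/r\ge1\qquad(r\le2R^5).\tag{4}$$
The flux of $Z$ through the sphere of radius $r$ is $\int W^{1-n}d\theta$. It is increasing in $r$ and tends to $0$ with $r$. At $r=R^5/2$ it is $(1+o(1))\kappa\omega R^n$ as $R\to0$, which exceeds $\kappa|B|$. Let $r_a<R^5/2$ be the radius at which the flux is $a$.

We define $Y$ in four zones, using $|A+A'|^q\le2|A|^q+2|A'|^q$.

*For $2R^5\le r\le R$,* put $Y=X+\zeta Z$. Here $\zeta(r)\in[0,1]$ equals $1$ for $r\le R/2$, vanishes near $R$, and satisfies $|\zeta'|\le4/R$. For $r\ge R/2$ we have $|Z|\le2^n\kappa R$, so $|\zeta'||Z|\le\frac12$. Hence
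$$\operatorname{div}Y\ge\tfrac12+4\zeta|Z|^q\ge|Y|^q.$$

*For $R^5\le r\le2R^5$,* put $Y=\eta X+Z$. Here $\eta(r)\in[0,1]$ is $0$ near $R^5$, is $1$ near $2R^5$, and satisfies $|\eta'|\le4/r$. By (4),
$$\operatorname{div}Y\ge3|Z|^q\ge1+2|Z|^q\ge|Y|^q.$$

*For $r_a\le r\le R^5$,* put $Y=Z$. The spheres with $r_a\le r\le R^5/2$ give the second assertion.

*For $r\le r_a$,* put $Y=\xi Z+(1-\xi)r\partial_r$, where $\xi(r)$ is nondecreasing, $0$ near $0$ and $1$ near $r_a$. Since $\xi'(|Z|-r)\ge0$, convexity gives
$$\operatorname{div}Y\ge\xi|Z|^q+(1-\xi)\ge\max\{1,|Y|^q\}.\qquad∎$$

### 2.4. Conclusion

Fix $o\in M$. By Vitali's covering theorem, at least half the volume of each annulus $\{i<d(o,\cdot)<i+1\}$ is covered by finitely many disjoint closed balls that lie in the annulus and are small enough for Lemma 3. This gives a locally finite disjoint family $B_1,B_2,\dots$ with $\sum|B_j|=\infty$.

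Put $b_j=\kappa|B_j|$ and $a_j=\min\{2^{-j},b_j/2\}$. Apply Lemma 3 in every $B_j$ with $a=a_j$, and apply Lemma 1 to the resulting field. The new metric satisfies $g'\ge2^{-2/n}g$, so it is complete and has infinite volume. Every domain satisfies $P_{g'}(D)\ge|D|_{g'}$. For each $v_j\in[a_j,b_j]$, the set $B_j$ contains a smooth ball whose $g'$-volume and $g'$-perimeter both equal $v_j$.

As in the "pipe clearing" of [GP], we distribute the volume among several families. Given $v>0$, choose $N$ with $\sum_{j\ge N}a_j\le v$, and then $N'$ with $\sum_{j=N}^{N'}b_j\ge v$. Then $v=\sum_{j=N}^{N'}v_j$ for some $v_j\in[a_j,b_j]$. The union of the corresponding balls has volume $v$ and perimeter $v$. This proves Theorem A. ∎

## 3. Preliminaries for Theorem B

We will conformally stretch small balls of $M$ into long thin tubes with cigar-shaped tips. The isoperimetric regions will be the parts of the tubes cut off by cross-sections.

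### 3.1. Standard facts

An *isoperimetric region* minimizes perimeter among finite perimeter sets of its volume. Its boundary means the support of its perimeter measure. We use the following facts.

**(S1)** ([Mo], [Si].) The boundary of an isoperimetric region $E$ is smooth outside a closed set of dimension at most $n-8$. It has constant mean curvature $H$, in the sense that
$$\int_{\partial E}\operatorname{div}_{\partial E}Z=H\int_E\operatorname{div}Z$$
for compactly supported $Z$. Given bounds on $|H|$ and on the local geometry, the monotonicity formula bounds from below the area of $\partial E$ in a ball of fixed radius centred on $\partial E$. In particular, isoperimetric regions in manifolds of bounded geometry are bounded. They exist for every volume if the isometry group acts cocompactly.

**(S2)** (Allard's theorem [Si] and Schauder estimates.) Let metrics converge smoothly. Consider sets whose boundaries lie in a fixed compact set and have uniformly bounded constant mean curvature in the above sense. If the sets converge in $L^1_{\rm loc}$ to a set with smooth boundary, and their perimeters converge to its perimeter, then their boundaries converge smoothly as graphs.

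**(S3)** ([AFP, Theorem 1.1].) Let $N$ be complete and noncompact, with bounded geometry, and let $v>0$. There are at most countably many isoperimetric regions $Z_i$, each in $N$ or in a pointed limit of $N$ at infinity, with $\sum|Z_i|=v$ and $\sum P(Z_i)=I_N(v)$. By bounded geometry, these limits are smooth Cheeger–Gromov limits.

A nonnegative concave function $J$ with $J(0)=0$ is countably subadditive. So in (S3), if $P(Z_i)\ge J(|Z_i|)$ for all $i$, then $I_N(v)\ge J(v)$.

### 3.2. Model spaces

The *cigar* is $\mathbb R^n$ with the metric $ds^2+f(s)^2\gamma$, where $f=\tanh$. From $f'=1-f^2$ we get
$$\mathrm{Scal}=(n-1)\big(2n-(n+2)f^2\big),\qquad \frac{f''}f+\frac{1-f'^2}{f^2}=f^2,\qquad f'^2-ff''=1-f^4.\tag{5}$$
Let $J_\infty(v)$ be the perimeter of the centred ball of volume $v$. For $0<\phi<1$ and $v=\omega\int_0^\phi\frac{\tau^{n-1}}{1-\tau^2}d\tau$, we have
$$J_\infty(v)=\omega\phi^{n-1},\qquad J_\infty'(v)=(n-1)\frac{1-\phi^2}\phi.\tag{6}$$
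Thus $J_\infty$ is strictly increasing, strictly concave and less than $\omega$. Near $0$, $v^{2/n}$ is an invertible analytic function of $\phi^2$. So $J_\infty$ has the form stated at the end of Theorem B.

The *model spaces* are the cigar, Euclidean space, and the cylinders $\mathbb R\times S^{n-1}$ of radius $R\ge1$.

**Lemma 4.** *A set $D$ of finite positive volume in a model space satisfies $P(D)\ge J_\infty(|D|)$. Equality holds only for centred balls in the cigar, up to null sets.*

*Proof.* In Euclidean space the strict inequality follows from the isoperimetric inequality, since $v>\omega\phi^n/n$ in (6).

Let $E$ be an isoperimetric region in a cylinder or in the cigar. Replace its spherical slices by caps of the same measure about a fixed pole. This does not increase perimeter [MHoH], so it yields an $O(n-1)$-invariant isoperimetric region $E^*$.

The boundary of $E^*$ is smooth. Indeed, for $n\ge8$, the orbits off the axis have dimension $n-2>n-8$, so singular points lie on the axis. A tangent cone at such a point is invariant and minimizing, hence smooth off the axis. Its link is then a union of minimal spheres of latitude, so it is the equator. The point is therefore regular.

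*Cylinders.* We use a differential inequality, in the spirit of Kleiner [Kl]. Stretching the axis gives $I(\lambda v)\le\max\{1,\lambda\}I(v)$ for all $\lambda>0$. So $I$ is nondecreasing and locally Lipschitz. At a point of differentiability, the first variation formula gives $I'(v)=H$, where $H$ is the mean curvature of $\partial E^*$. In particular $H\ge0$.

Embed the cylinder in $\mathbb R^{n+1}$. The Euclidean mean curvature vector of $\partial E^*$ satisfies $|\vec H|^2\le H^2+(n-1)^2$. The Fenchel–Borsuk–Chen inequality [Ch] states that $\int|\vec H/(n-1)|^{n-1}\ge\omega$ for any closed $(n-1)$-dimensional submanifold of a Euclidean space. If $I(v)=\omega\phi^{n-1}$ with $\phi<1$, it gives
$$I'(v)\ge(n-1)\frac{\sqrt{1-\phi^2}}\phi>(n-1)\frac{1-\phi^2}\phi.$$
By (6), $(J_\infty^{-1}\circ I)'>1$ almost everywhere on the initial interval $\{I<\omega\}$. Hence $I>J_\infty$ there. Elsewhere $I\ge\omega>J_\infty$.

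*The cigar.* We claim that an isoperimetric region $E$ is a centred ball.

For $n\ge3$ we use Brendle's theorem [B, Theorem 1.4]. It applies to a smooth rotationally symmetric metric on a ball with $f'>0$, radially nonincreasing scalar curvature, and $f''/f+(1-f'^2)/f^2\ne0$ for $s>0$. It says that every closed connected embedded hypersurface of constant mean curvature is a centred sphere. By (5), $\partial E^*$ is therefore a union of centred spheres, so $E=E^*$. Comparing with the ball bounded by the outermost sphere proves the claim, since $J_\infty$ is strictly increasing.

For $n=2$ the curvature is strictly decreasing, so centred circles are the unique shortest simple closed curves enclosing a given area ([MHH]; see also [Top]). Filling holes and using strict subadditivity proves the claim.

The limits of the cigar at infinity are unit cylinders. So (S3) gives $I\ge J_\infty$, and the claim gives the equality case. ∎

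### 3.3. Two uniqueness lemmas

**Lemma 5.** *Let metrics $g_k$ on $(a,b)\times S^{n-1}$ converge smoothly to $ds^2+f(s)^2\gamma$. Suppose every slice $\{s=c\}$ has constant mean curvature for $g_k$, and $f'^2-ff''<1$ at $s_0$. If $u_k\to s_0$ smoothly and the graphs $\{s=u_k(\theta)\}$ have constant mean curvature for $g_k$, then $u_k$ is constant for large $k$.*

*Proof.* Write $u_k=c_k+w_k$, with $c_k$ constant and $\int w_k=0$. Subtracting the mean curvatures of the graphs of $u_k$ and $c_k$ gives $L_kw_k=\text{const}$. Here the linear operators $L_k:C^{2,\alpha}\to C^{0,\alpha}$ converge in norm to
$$L=-f^{-2}\big(\Delta_\gamma+(n-1)(f'^2-ff'')\big)\big|_{s=s_0}.$$
The first nonzero eigenvalue of $-\Delta_\gamma$ is $n-1$. So $L$ is an isomorphism from the mean zero functions onto $C^{0,\alpha}$ modulo constants. The same holds for $L_k$ when $k$ is large, and then $w_k=0$. ∎

Let $g_k\to g$ smoothly near $0\in\mathbb R^n$. Call domains $D_k$ *bubbles at $0$* if they shrink to $0$, their boundaries have constant mean curvature for $g_k$, and after translation and dilation they converge smoothly to a round ball of $g(0)$. The next lemma is the reduction of Ye [Y] and Nardulli [N]. We give the proof because the metric varies.

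**Lemma 6.** *Let $D_k$ be bubbles at $0$, with $|D_k|=\omega r_k^n/n$. Then*
$$P(D_k)=\omega r_k^{n-1}\Big(1-\frac{\mathrm{Scal}_g(0)}{2n(n+2)}r_k^2+o(r_k^2)\Big).\tag{7}$$
*If $0$ is a nondegenerate critical point of $\mathrm{Scal}_g$, then two sequences of bubbles at $0$ with the same volumes coincide for large $k$.*

*Proof.* Fix a large $m$, and let $h$ be a metric on $\{|y|\le2\}$ that is $C^m$-close to the Euclidean metric $e$. We look for a small $u\in C^{2,\alpha}(S^{n-1})$, orthogonal to the linear functions, such that $\{|y|<1+u(y/|y|)\}$ has $h$-volume $\omega/n$ and its mean curvature is an affine function of $y/|y|$.

At $(e,0)$ the linearized mean curvature is $-\Delta_\gamma-(n-1)$, which is invertible on the spherical harmonics of degree at least $2$. The volume constraint controls the constants. The implicit function theorem gives a unique small solution $u(h)$. For $m$ large, $u(h)$ and the corresponding boundary area $\mathcal A(h)$ are $C^5$ functions of $h$.

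Take normal coordinates for $g$ at $x$, using the Gram–Schmidt frame of the coordinate frame. Let $h_{x,r}(y)$ be the coefficient matrix of $g$ in these coordinates at the point $ry$. It is smooth in $(x,r)$, including at $r=0$, and $h_{x,r}=e+O(r^2)$. For $r>0$, the function $u(h_{x,r})$ defines a domain $\Omega_g(x,r)$ of volume $\omega r^n/n$ and perimeter $r^{n-1}\mathcal A(h_{x,r})$.

Both $u(h_{x,r})$ and the constant function describing the geodesic ball of the same volume are $O(r^2)$. The functional "area $-\,(n-1)$ volume" has vanishing $u$-derivative at $(e,0)$. So the two rescaled areas differ by $O(r^4)$. The usual expansion for geodesic balls and Taylor's formula give
$$\mathcal A(h_{x,r})=\omega\big(1+r^2\beta_g(x,r)\big),\qquad\beta_g(x,0)=-\frac{\mathrm{Scal}_g(x)}{2n(n+2)},$$
where $\beta_g$ is $C^2$ and $\beta_{g_k}\to\beta_g$ in $C^2$ near $(0,0)$.

Now write $\partial D_k$ as a radial graph in normal coordinates scaled by $r_k$, about a variable centre near its approximate centre. Consider the linear component of the graph function, as a function of the rescaled centre. It converges uniformly to its counterpart for the Euclidean unit sphere, which has a nondegenerate zero at the true centre. By degree theory there are centres $x_k\to0$ for which the graph functions tend to $0$ and have no linear component.

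By uniqueness, $D_k=\Omega_{g_k}(x_k,r_k)$, which gives (7). The domains $\Omega_{g_k}(x,r_k)$ all have the same volume, and $\partial D_k$ has constant mean curvature. So $x_k$ is a critical point of $\beta_{g_k}(\cdot,r_k)$. In the nondegenerate case, for large $k$ this function has only one critical point in a fixed neighbourhood of $0$. ∎

## 4. A sharp inequality for manifolds locally close to the models

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large integers $k$ put
$$f_k(s)=\int_0^s\frac{\chi(\sigma-k)}{\cosh^2\sigma}\,d\sigma,\qquad G_k=ds^2+f_k(s)^2\gamma.$$
Then $f_k$ is concave and nondecreasing. It equals $\tanh$ on $[0,k]$ and a constant $a_k$ on $[k+1,\infty)$, where $\tanh k<a_k<1$.

Let $J_k(v)$ be the perimeter of the centred ball of volume $v$ in $(\mathbb R^n,G_k)$. Since $J_k'=(n-1)f_k'/f_k$, the function $J_k$ is concave and nondecreasing. It is smooth on $(0,\infty)$ and eventually equal to $\omega a_k^{n-1}$. On any bounded interval, $J_k=J_\infty$ for large $k$.

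**Definition.** A complete manifold $(N,g)$ is *$k$-admissible* if each point $x$ lies in a chart of one of the following types. "Close" means that the difference has $C^k$-norm at most $1/k$ with respect to the comparison metric.

- *Flat chart:* a Euclidean ball of radius $k$ centred at $x$, on which $g$ is close to the Euclidean metric.
- *Neck chart:* $(-k,k)\times S^{n-1}$, with $x$ in the middle slice. Here $g$ is close to $dt^2+R^2\gamma$ for some $R\ge a_k$, and the pulled back volume form $\mathrm{vol}_\gamma$ has $g$-norm at most $a_k^{1-n}$.
- *Tip chart:* the ball $\{s<4k\}\subset\mathbb R^n$, with $s(x)\le3k$. Here $g$ is close to $G_k$, and $g=ds^2+f_k(s)^2\gamma_s$, where each metric $\gamma_s$ has the same volume form as $\gamma$.

In a tip chart the spheres $\{s=c\}$ have constant mean curvature, and
$$P(\{s<c\})=J_k(|\{s<c\}|).\tag{8}$$

Suppose $N_k$ is $k$-admissible, $x_k\in N_k$ and $k\to\infty$. Through these charts, a subsequence of $(N_k,x_k)$ converges smoothly to a model space. The cigar arises only from tip charts, and cylinders only from neck or tip charts.

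**Proposition 7.** *There is $k_0(n)$ such that for $k\ge k_0$, every isoperimetric region $E$ in a $k$-admissible manifold $N$ satisfies*
$$P(E)\ge J_k(\min\{|E|,|N\setminus E|\}).$$

*Proof.* Suppose there are counterexamples $E_k\subset N_k$ for a sequence $k\to\infty$. Taking complements if necessary, we have
$$v_k:=|E_k|\le|N_k\setminus E_k|,\qquad P(E_k)<J_k(v_k)\le\omega a_k^{n-1}.$$
We pass to subsequences freely. If $v_k\to0$, the *working metric* is the rescaled metric in which $E_k$ has volume $1$. Otherwise we may assume $\inf v_k>0$, and the working metric is the original one. In the working metrics the local geometry is uniformly bounded, the perimeters are bounded, and the volumes of $E_k$ and its complement are bounded below. Steps 1 and 2 use these metrics, except in inequalities involving $J_k$.

*Step 1: the mean curvatures $H_k$ are bounded.* Fix a small $r_0>0$. We claim that some ball of radius $r_0$ meets both $E_k$ and its complement in volume at least $c>0$, independently of $k$.

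This is clear if $E_k$ fills exactly half of some such ball. Otherwise, by connectedness, one of the two sets, say $F$, fills less than half of every such ball. A covering of bounded overlap and the relative isoperimetric inequality then give
$$|F|\le C\,P(E_k)\,\sup_x|F\cap B(x,r_0)|^{1/n},$$
which proves the claim.

In normal coordinates on these balls, $E_k$ converges in $L^1$ to a set $E_\infty$ with nonconstant indicator function. Choose a compactly supported field $Z$ with $\int_{E_\infty}\operatorname{div}Z\ne0$. The identity in (S1), applied to $Z$, bounds $H_k$.

*Step 2: reduction to a boundary of bounded diameter.* By Step 1 and monotonicity, $\partial E_k$ has area at least some $c_0>0$ in each ball of radius $r_0$ centred on it. It is therefore covered by a bounded number of balls of radius $2r_0$. So there are constants $m,L$ and points $x_k^1,\dots,x_k^m\in\partial E_k$, with mutual distances tending to infinity, such that
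$$\partial E_k=\bigsqcup_{i=1}^m\Sigma_k^i,\qquad\Sigma^i_k=\partial E_k\cap B(x_k^i,L).$$
Each $(N_k,x_k^i)$ converges to a model space, which is Euclidean if $v_k\to0$. In that space, enclose the ball of radius $L+1$ about the base point in a centred ball, or in a slab if the space is a cylinder. Let $U_k^i$ be the copy of this set in $N_k$. The function $1_{E_k}$ is constant near each component of $\partial U_k^i$. There are two cases.

(a) It has the same value near all of $\partial U_k^i$. Let $D_k^i$ be the subset of $U_k^i$ on which it takes the other value.

(b) The set $U_k^i$ is a slab, and the values at its two ends differ. By Stokes' theorem, the closed form $\mathrm{vol}_\gamma$ has integral $\pm\omega$ over $\Sigma_k^i$. In a neck chart this would give $P(E_k)\ge\omega a_k^{n-1}$, which is false. So $U_k^i=\{s_k^-<s<s_k^+\}$ lies in a tip chart. Let $D_k^i$ be the union of $\{s\le s_k^-\}$ and the subset of the slab on which $1_{E_k}$ has the value it takes near $\{s=s_k^-\}$.

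In both cases $\partial D_k^i=\Sigma_k^i$. The function $1_{E_k}+\sum_i1_{D_k^i}$ is locally constant modulo $2$ almost everywhere, hence constant modulo $2$. So $E_k$ or its complement lies in $\bigcup_iD_k^i$, up to a null set. In the original metric this gives
$$\sum_iP(D_k^i)=P(E_k)<J_k(v_k)\le\sum_iJ_k(|D_k^i|).$$
Hence one of these sets, which we call $D_k$, satisfies
$$P(D_k)<J_k(|D_k|).\tag{9}$$
In the working metric, $\partial D_k$ has bounded diameter, area at least $c_0$, and bounded constant mean curvature.

*Step 3: for large $k$, $D_k$ is a ball $\{s<c\}$ in a tip chart.* This will make (8) and (9) contradict each other.

Suppose first that $\inf v_k>0$ and $D_k$ comes from (b). In the limiting slab of the unit cylinder, $D_k$ converges in $L^1$ to a set that is full near one end and empty near the other. Slicing along lines parallel to the axis shows that its perimeter in the slab is at least $\omega$, with equality only if its boundary is a cross-section. Since $P(D_k)<\omega$, equality holds and the perimeters converge. By (S2) and Lemma 5 with $f\equiv1$, the boundary $\partial D_k$ is a sphere $\{s=c\}$.

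Suppose next that $\inf v_k>0$ and $D_k$ comes from (a). Then $D_k$ converges in $L^1$ to a bounded set $D$ in a model space. By (9),
$$\max\{c_0,P(D)\}\le\liminf P(D_k)\le\limsup P(D_k)\le J_\infty(|D|).$$
So $|D|>0$. By Lemma 4, $D$ is a centred ball in the cigar and the perimeters converge. By (S2), (5) and Lemma 5, the boundary $\partial D_k$ is again a sphere $\{s=c\}$.

Suppose finally that $v_k\to0$. Then $|D_k|\to0$, so (9) reads $P(D_k)<J_\infty(|D_k|)$. The right side is less than the Euclidean profile. The argument of the previous case, now with the Euclidean isoperimetric inequality in the working metric, shows that $D_k$ converges smoothly to a round ball.

In the original metrics, the $D_k$ are therefore bubbles at a point $x$ of a model space. Apply (7) to $D_k$ and to the centred balls of the cigar with the same volumes. Then (9) forces $\mathrm{Scal}(x)\ge2n(n-1)$. Cylinders and Euclidean space have scalar curvature at most $(n-1)(n-2)$. By (5), $x$ is the origin of the cigar, which is a nondegenerate maximum of the scalar curvature. The balls $\{s<c_k\}$ of volume $|D_k|$ in the tip charts are also bubbles at the origin. By Lemma 6 they equal $D_k$ for large $k$. ∎

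## 5. Proof of Theorem B

Fix a large $k\ge k_0(n)$ and put $J=J_k$. We use two known theorems.

- **Müller–Nardmann [MN].** Every conformal class contains a complete metric of bounded geometry.
- **Cao [Ca] and Günther [G].** Near any point $p$, every conformal class contains a smooth metric $h$ with $\det(h_{ab})\equiv1$ in $h$-normal coordinates on a neighbourhood of $p$.

*Step 1: cylindrical ends.* Choose $g_0\in\mathfrak c$ of bounded geometry, scaled to have injectivity radius greater than $2$. If $M$ is closed, choose one point $p_1$. Otherwise choose infinitely many points $p_j$ at mutual distances at least $4$.

On $M\setminus\{p_j\}$ put $\hat g_0=\sigma^{-2}g_0$. Here $\sigma=1$ outside the balls $B(p_j,1)$. Inside them, $\sigma$ is a fixed smooth positive function of $r=d(p_j,\cdot)$, equal to $r$ for $r\le\frac12$ and to $1$ near $r=1$. This metric has bounded geometry, with an asymptotically cylindrical end at each $p_j$.

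Let $h_j$ be a Cao–Günther metric at $p_j$, and let $r_j$ be its distance function from $p_j$. Near $p_j$ write $r_j^{-2}h_j=e^{2\psi_j}\hat g_0$. The function $\psi_j$ is smooth in polar coordinates up to $r=0$, and vanishes there. So it tends to $0$ at $p_j$ together with all its $\hat g_0$-derivatives.

Multiply $\psi_j$ by a cutoff in $\log r$, equal to $1$ near $p_j$ and supported so close to $p_j$ that the product has $C^j$-norm at most $1$. Making these conformal changes gives a metric $\hat g$ of bounded geometry that equals $r_j^{-2}h_j$ on $\{0<r_j\le\varepsilon_j\}$, for some $\varepsilon_j>0$.

Let $y$ be normal coordinates for $\varepsilon_j^{-2}h_j$, with coefficients $h^j_{ab}(y)$ on $\{|y|\le1\}$. Shrink $\varepsilon_j$ so that $h^j$ is within $1/10$ of the Euclidean metric in $C^j$. Then for each $m$ the $C^m$-norms of $h^j$ are bounded independently of $j$. With $t=-\log|y|\ge0$, the $j$-th end is
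$$\hat g=dt^2+\gamma^j_t.$$
By the Gauss lemma and the determinant condition, $\gamma_t^j$ has the same volume form as $\gamma$. Moreover $\gamma_t^j-\gamma=O(e^{-t})$ with all derivatives, uniformly in $j$.

*Step 2: narrowing and capping the ends.* Put $\tau=\int_s^{k+1}d\sigma/f_k(\sigma)$ and write $G_k=\phi(\tau)^2(d\tau^2+\gamma)$. Then $\phi=a_k$ for $\tau\le0$. For $s\le k$, $e^{-\tau}$ is a constant multiple of $\sinh s$. So in the coordinates $z=e^{-\tau}\theta$, with $\theta\in S^{n-1}$, we have $G_k=\rho(z)^2|dz|^2$ with $\rho$ smooth and positive on $\mathbb R^n$.

Take a large $\Lambda$ and any numbers $T_j\ge3\Lambda$. Define $g=F^2\hat g$, where $F=a_k\Lambda$ outside the ends $\{t\ge0\}$ and
$$F=\Lambda^{\chi(t/\Lambda-1)}\,\phi(t-T_j)\qquad\text{on the $j$-th end.}$$
Call $\{t>2\Lambda\}\cup\{p_j\}$ the $j$-th *tube*. On it put $\tau=t-T_j$, so that $z=e^{T_j}y$. Then
$$g=ds^2+f_k(s)^2\gamma_t^j=\rho(z)^2\,h^j_{ab}(e^{-T_j}z)\,dz^adz^b.\tag{10}$$
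In particular, $g$ extends to a smooth metric on $M$ in the class $\mathfrak c$.

*Step 3: admissibility.* If $\Lambda$ is large, independently of the $T_j$, every point $x$ has a chart of the required kind.

- If $x$ lies in a tube and $s(x)\le3k$, then (10) gives a tip chart.
- If $x$ is any other point of an end with $t(x)\ge\Lambda/2$, take $R=F(x)$ and the axial coordinate $R(t-t(x))$. On this chart $\phi=a_k$, all derivatives of $\log F$ are $O(\Lambda^{-1}\log\Lambda)$, and $\gamma_t^j-\gamma$ is exponentially small in $\Lambda$. The norm of $\mathrm{vol}_\gamma$ is $F^{1-n}\le a_k^{1-n}$. So this is a neck chart.
- At every remaining point, $g=(a_k\Lambda)^2\hat g$ on the unit $\hat g$-ball about $x$. Normal coordinates give a flat chart.

Fix such a $\Lambda$. In these charts each derivative of the metric is bounded independently of $x$, and the neck radii lie in $[a_k,a_k\Lambda]$. Hence $g$ is complete, has bounded geometry, and is $k$-admissible. The conditions defining the charts are closed under smooth convergence. By the Arzelà–Ascoli theorem, every pointed limit of $(M,g)$ is therefore $k$-admissible too.

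*Step 4: the profile.* By (10), every ball $\{s<c\}$ in a tube satisfies (8). The $j$-th tube has volume at least $\omega a_k^n(T_j-2\Lambda)$.

If $M$ is noncompact, choose $T_j\to\infty$. These balls then realize the perimeter $J(v)$ for every $v>0$. The manifold $M$ and its pointed limits are noncompact with bounded geometry, so they have infinite volume. Proposition 7 and (S3) give $I\ge J$. This proves (a).

If $M$ is closed, its volume is $V=V_0+\omega a_k^nT_1$, with $V_0$ independent of $T_1$. So every sufficiently large $V$ occurs. The volume outside the tube does not depend on $T_1$, so for large $V$ the tube has more than half the total volume. The balls $\{s<c\}$ and their complements then realize the perimeter $J(\min\{v,V-v\})$ for every $v\in(0,V)$.

Isoperimetric regions exist in $M$, and Proposition 7 gives the matching lower bound. For large $V$, the function $J$ is constant near $V/2$, so the profile is smooth on $(0,V)$. This proves (b). ∎
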